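# Presentations of Graded Monads on Nominal Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graded monads on nominal sets model behavioural equivalences of systems that process data. Schulze, Schröder and Cengiz have introduced graded nominal theories and shown that depth-1 theories induce depth-1 graded monads. Over sets, this implication has a converse. We show that over nominal sets the converse fails, already for the trace semantics of non-deterministic orbit-finite automata, and we determine what is needed to restore it. If operation symbols may carry any finite number of names, then a graded monad has a depth-1 presentation iff it is depth-1 and its functors of depth 0 and 1 are finitary, preserve surjections, and are *pointwise strong*. If moreover the arguments of operations may be subject to symmetry conditions, then the last two requirements disappear. Both equivalences hold at every depth $d$, for a colimit condition that generalizes the depth-1 coequalizer. Finally, we show that no sentence of countably infinitary logic about the values of the graded monad on orbit-finite sets can replace pointwise strength.

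## 1 Introduction

Automata and transition systems over infinite alphabets are naturally described in terms of nominal sets [2, 17]. Like classical transition systems, they come with a range of behavioural equivalences. *Graded semantics* [5, 15] treats such equivalences uniformly by means of graded monads, whose grade counts transition steps. Its generic logics and games [5, 7] require the graded monad to be *depth-1*, a condition stated in terms of a coequalizer. Over sets, this condition has an exact syntactic counterpart: a finitary graded monad is depth-1 iff it is presented by operations and equations of depth at most 1 [15, Proposition 7.3].

Schulze, Schröder and Cengiz [18] have developed a system of graded nominal algebra and used it to axiomatize global and local freshness semantics. Their central general result is one half of the above equivalence: depth-1 graded nominal theories induce depth-1 graded monads [18, Theorem 5.13]. This leaves open which graded monads arise in this way.

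Our contributions are as follows.

- We refute the converse. The graded monad for traces of non-deterministic orbit-finite automata is finitary and depth-1, but has no presentation of any depth in the system of [18]. That system has at most one name per operation symbol, and no larger bound suffices either (Theorem 6.1).
- We characterize the graded monads presented by *total* operations with arbitrarily many names (Theorem 5.4). Besides finitarity, the conditions are preservation of surjections and a pointwise form of strength. Both are automatic over sets and independent over nominal sets. We also give a criterion for each fixed number of names.
- We obtain the full equivalence for an extension of the calculus by *guards*: a finitary graded monad on nominal sets is depth-1 iff it has a depth-1 presentation with guards (Corollary 5.5).
- We prove all these characterizations for every depth $d\ge1$. In particular, a theory induces a depth-$d$ graded monad iff its symbols and axioms of greater depth are redundant (Theorem 4.2).
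- We reduce the existence of infinite branches in trees to presentability, both by total operations and in the system of [18]. Any characterization of either notion must therefore assert the existence of infinite objects, as ours do (Theorem 7.1 and Corollary 7.2).

**Related work.** The closest work is [18], on whose calculus and free model construction we build. Depth-1 presentations have been studied over sets [15] and posets [6], and Kura [13] relates graded monads and theories for general grades. Ungraded systems of nominal algebra are due to Gabbay and Mathijssen [10] and to Clouston and Pitts [4]. From the latter we take the use of a nominal set of operation symbols, with binding expressed by axioms. Clouston [3] describes the corresponding Lawvere theories. Kurz, Petrişan and Velebil [14] characterize the monads that have many-sorted presentations, in which the sort of an argument bounds its support. Such operations are partial in our sense.

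Kelly and Power [12] present finitary monads using finitely presentable objects as arities. Guards are a syntactic form of these arities, and the ungraded content of Theorem 5.4(1) is essentially their theorem. That such partial operations would be needed is anticipated in a comment in the arXiv source of [18]. Milius, Schröder and Wißmann [16, Section 6.2] show that exponentiation by an orbit-finite strong nominal set is a quotient of a polynomial functor, and that this can fail for other exponents. Proposition 5.3 extends their observation to a criterion for all finitary functors.

## 2 Preliminaries

**Nominal sets.** We refer to [17] for background. Let $\mathbb A$ be a countably infinite set of names and $\mathsf{Perm}$ the group of its finite permutations. We write $\mathsf{Fix}(S)$ for the pointwise stabilizer of $S\subseteq\mathbb A$. An element of a $\mathsf{Perm}$-set is *supported* by $S$ if it is fixed by $\mathsf{Fix}(S)$, and a map is supported by $S$ if it commutes with $\mathsf{Fix}(S)$. In a *nominal set*, every element $x$ has a finite support, and hence a least one, $\mathsf{supp}(x)$. We write $a\mathbin\# x$ for $a\notin\mathsf{supp}(x)$.

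Nominal sets and equivariant maps form a category $\mathbf{Nom}$, whose colimits are computed on underlying sets. Its finitely presentable objects are the *orbit-finite* sets, which are closed under finite products. We write $\mathbb A^{\#k}$ for the set of $k$-tuples of distinct names and $\binom{\mathbb A}{k}$ for the set of $k$-element sets of names. Every orbit is a quotient of some $\mathbb A^{\#k}$.

A functor $H$ on $\mathbf{Nom}$ is *finitary* if it preserves filtered colimits. If $H$ preserves injections, this holds iff every element of every $HX$ comes from $HY$ for some orbit-finite equivariant $Y\subseteq X$ [1, Theorem 3.4]. We use this criterion in all examples. A *strong* functor has natural equivariant maps $\mathsf{st}\colon X\times HY\to H(X\times Y)$ with $H\mathsf{pr}_2\cdot\mathsf{st}=\mathsf{pr}_2$; we need no other property of strength.

**Graded monads.** A *graded monad* $\mathbb M$ consists of functors $M_n$ for $n\in\mathbb N$ and natural transformations $\eta\colon\mathsf{Id}\to M_0$ and $\mu^{n,k}\colon M_nM_k\to M_{n+k}$ with
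$$\mu^{0,n}\cdot\eta M_n=\mathrm{id}=\mu^{n,0}\cdot M_n\eta,\qquad \mu^{n+k,m}\cdot\mu^{n,k}M_m=\mu^{n,k+m}\cdot M_n\mu^{k,m}.$$
It is *finitary* if all $M_n$ are. A *morphism* $\mathbb M\to\mathbb M'$ is a family of natural transformations $M_n\to M_n'$ compatible with units and multiplications. Each $M_nX$ is an algebra for the monad $M_0$ via $\mu^{0,n}$. One calls $\mathbb M$ *depth-1* if every $\mu^{1,n}_X$ is a coequalizer of
$$M_1\mu^{0,n}_X,\ \mu^{1,0}_{M_nX}\colon\ M_1M_0M_nX\rightrightarrows M_1M_nX$$
in the category of $M_0$-algebras. For example, every functor $H$ induces a depth-1 graded monad $(H^n)$ whose unit and multiplications are identities.

## 3 Graded Nominal Algebra with Guards

We extend the system of [18] in two ways: a symbol may carry several names, and it may require its arguments to be fixed by given permutations.

**Definition 3.1 (Signatures).** A *signature* is a nominal set $\Sigma$ of symbols. Each $f\in\Sigma$ has an *arity* $p\in\mathbb N$ and a *depth* $d(f)\in\mathbb N$, both constant on orbits. It also has *guards* $G_{f,1},\dots,G_{f,p}$, which are subgroups of $\mathsf{Perm}$ with $G_{\pi f,i}=\pi G_{f,i}\pi^{-1}$. A tuple $\vec x\in X^p$ is *admissible* for $f$ if each $x_i$ is fixed by $G_{f,i}$. The signature is *total* if all guards are trivial, and *of width $w$* if $|\mathsf{supp}(f)|\le w$ for all $f$.

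For instance, the guard $\mathsf{Fix}(S)$ admits the arguments supported by $S$. Equivariant maps preserve admissibility.

**Definition 3.2 (Algebras and terms).** For $n\le\omega$, a *$(\Sigma,n)$-algebra* $A$ has nominal sets $A_k$ for all finite $k\le n$. Whenever $k+d(f)\le n$, it has a map $f$ from admissible tuples in $A_k$ to $A_{k+d(f)}$, and $\pi\cdot f(\vec x)=(\pi f)(\pi\vec x)$. *Homomorphisms* are families of equivariant maps that preserve the operations. The *shift* $k\star A$ is the algebra with carriers $(A_{k+i})_i$.

The nominal sets of *terms of depth $m$* over a nominal set $X$ are defined inductively. Each $x\in X$ has depth 0, and $f(t_1,\dots,t_p)$ has depth $m+d(f)$ if all $t_i$ have depth $m$. We regard the depth as part of the term. Under an equivariant *valuation* $\iota\colon X\to A_k$, the *value* $[\![t]\!]^\iota\in A_{k+m}$ is computed recursively. It is undefined if an inadmissible tuple is encountered.

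Evaluation is equivariant, and homomorphisms preserve defined values.

**Definition 3.3 (Theories).** A *theory* $T$ consists of a signature and a set of *axioms* $Y\vdash_m r=s$, where $Y$ is orbit-finite and $r,s$ are terms of depth $m$ over $Y$. We require that the axioms assert their own guards: if $f(t_1,\dots,t_p)$ occurs in an axiom over $Y$ and $1\ne\pi\in G_{f,i}$, then $Y\vdash\pi t_i=t_i$ is an axiom. A *$(T,n)$-model* is a $(\Sigma,n)$-algebra $A$ in which both sides of each axiom $Y\vdash_m r=s$ are defined and equal under all valuations $Y\to A_k$ with $k+m\le n$. The theory is *of depth $d$* if all its symbols and axioms have depth at most $d$.

For total signatures, the requirement on guards is vacuous. Equations over a nominal set $X$ are derived by symmetry, transitivity, and the following rules:
$$\frac{}{X\vdash_0x=x}\qquad\quad
(\mathrm{cong})\ \frac{X\vdash_m s_i=t_i\qquad X\vdash_m\pi s_i=s_i\quad(1\le i\le p,\ \pi\in G_{f,i})}{X\vdash_{m+d(f)}f(\vec s)=f(\vec t)}$$
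$$(\mathrm{ax})\ \frac{X\vdash_l\pi\sigma(y)=\sigma(\pi y)\quad(\pi\in\mathsf{Perm},\ y\in Y)}{X\vdash_{m+l}(\rho r)\sigma=(\rho s)\sigma}$$
In (ax), $Y\vdash_m r=s$ is an axiom, $\rho\in\mathsf{Perm}$, and $\sigma$ maps $Y$ to terms of depth $l$ over $X$. Compared with [18], only the second premise of (cong) is new. Let $F_mX$ be the set of depth-$m$ terms $t$ for which $t=t$ is derivable, modulo derivable equality.

**Theorem 3.4 (Free models).** *For $n\le\omega$, the sets $F_mX$ with $m\le n$ form the free $(T,n)$-model $FX$ over $X$, with universal map $\eta\colon X\to F_0X$, $x\mapsto[x]$. The functors $F_m$ are finitary.*

As in [18], the construction of [9] turns this adjunction into a graded monad $\mathbb M^T$ with $M^T_m=F_m$. Its multiplications $(\mu^{m,k}_X)_m$ form the homomorphism $F(F_kX)\to k\star FX$ that extends the identity of $F_kX$. We call $T$ a *presentation* of $\mathbb M$ if $\mathbb M\cong\mathbb M^T$.

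The theories of [18] have total operations of three types: *pure* ones on $A_k^p$, *free* ones on $\mathbb A\times A_k^p$, and *bound* ones on the abstraction set $[\mathbb A]A_k^p$. Their axioms have orbit-finite contexts, as ours do.

**Proposition 3.5.** *A graded monad is induced by a graded nominal theory (of depth $d$) in the sense of [18] iff it has a total presentation of width 1 (and depth $d$).*

## 4 Graded Monads of Depth $d$

A long behaviour can be split after any of its first $d$ steps. The following condition says that the only identifications between such splittings come from moving the point of the split.

**Definition 4.1.** Let $n\ge d\ge1$. A *$d$-cocone at $(n,X)$* consists of an $M_0$-algebra $Q$ and $M_0$-homomorphisms $q_i\colon M_iM_{n-i}X\to Q$ for $1\le i\le d$ such that
$$q_{i+j}\cdot\mu^{i,j}_{M_{n-i-j}X}=q_i\cdot M_i\mu^{j,n-i-j}_X\qquad(i\ge1,\ j\ge0,\ i+j\le d).\tag{4.1}$$
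The graded monad is *depth-$d$* if, for all $n\ge d$ and $X$, every $d$-cocone at $(n,X)$ has the form $q_i=g\cdot\mu^{i,n-i}_X$ for a unique $M_0$-homomorphism $g\colon M_nX\to Q$.

For $d=1$, this is the coequalizer condition of Section 2. We write $T_{\le d}$ for the theory consisting of the symbols and axioms of $T$ of depth at most $d$.

**Theorem 4.2.** *For every theory $T$ and every $d\ge1$, the graded monad $\mathbb M^T$ is depth-$d$ iff the canonical morphism $\mathbb M^{T_{\le d}}\to\mathbb M^T$ is invertible. In particular, theories of depth $d$ induce depth-$d$ graded monads.*

By Proposition 3.5, the case of the last sentence with $d=1$ and $T$ total of width 1 is [18, Theorem 5.13].

## 5 The Presentation Theorem

By Theorem 4.2, it remains to determine which graded monads have enough operations.

**Definition 5.1 (Natural operations).** Let $H$ be a functor on $\mathbf{Nom}$. A *natural operation* into $H$ consists of guards $G_1,\dots,G_p$ and maps $\tau_X$ from the admissible tuples in $X^p$ to $HX$, natural with respect to equivariant maps. It must be *supported* by a finite set $S$, meaning that every element of $\mathsf{Fix}(S)$ normalizes the guards and commutes with all $\tau_X$. It is *total* if its guards are trivial.

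A natural operation is determined by its components at orbit-finite sets. The natural operations into $H$ therefore form a set, which is nominal under conjugation. A natural operation $\tau$ into $M_i$ acts on the family $\mathbb MX=(M_kX)_k$ by
$$\vec u\longmapsto\mu^{i,k}_X\big(\tau_{M_kX}(\vec u)\big)\qquad(\vec u\text{ admissible in }M_kX).\tag{5.1}$$
An equivariant set of such operations *generates* $M_n$ if, for every $X$, each element of $M_nX$ is obtained from $\eta[X]$ by finitely many applications of them.

**Definition 5.2 (Pointwise strength).** A *tagging* of $t\in HY$ is a family of maps $s_X\colon X\to H(X\times Y)$ that is natural in $X$, is supported by one finite set, and satisfies $H\mathsf{pr}_2(s_X(x))=t$ for all $x\in X$. The functor $H$ is *pointwise strong* if every element of every $HY$ has a tagging.

Strong functors are pointwise strong, with $s_X(x)=\mathsf{st}(x,t)$. The definition requires no compatibility between the taggings of different elements.

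**Proposition 5.3.** *Let $H$ be a finitary functor on $\mathbf{Nom}$.*

1. *Every element of every $HX$ is a value of a natural operation.*
2. *Every element of every $HX$ is a value of a total natural operation iff $H$ preserves surjections and is pointwise strong.*

This leads to our main result.

**Theorem 5.4 (Presentation theorem).** *Let $\mathbb M$ be a graded monad on $\mathbf{Nom}$, and let $d\ge1$.*

1. *$\mathbb M$ has a presentation of depth $d$ iff $\mathbb M$ is depth-$d$ and $M_0,\dots,M_d$ are finitary.*
2. *$\mathbb M$ has a total presentation of depth $d$ iff the conditions in (1) hold and $M_0,\dots,M_d$ preserve surjections and are pointwise strong.*
3. *$\mathbb M$ has a total presentation of depth $d$ and width $w$ iff the conditions in (1) hold and $M_0,\dots,M_d$ are generated by the total natural operations supported by at most $w$ names.*

*The same equivalences hold for presentations of unrestricted depth, with the depth condition omitted and the other conditions imposed on all $M_n$.*

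For $w=d=1$, part (3) describes the graded monads induced by the depth-1 theories of [18]. It refers to the multiplication of $\mathbb M$, whereas the additional conditions in (2) concern only the functors.

**Corollary 5.5.** *A finitary graded monad $\mathbb M$ on $\mathbf{Nom}$ is depth-1 iff it has a presentation of depth 1. If this holds and $M_0,M_1$ are strong, then the presentation can be chosen total iff $M_0,M_1$ preserve surjections.*

## 6 Case Study: Traces of Orbit-Finite Automata

The trace monad of [18, Example 5.10] covers finitely branching systems. A general non-deterministic orbit-finite automaton (NOFA) [2] branches infinitely, since it can read or guess any name. Its coalgebraic trace semantics has been described using the finitely supported powerset [8]. We use the finitary part of that functor.

Let $\mathcal P_{\mathsf{of}}X$ consist of the finitely supported subsets of $X$ that meet only finitely many orbits. Define the graded monad $\mathbb M^{\mathsf{tr}}$ by
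$$M_nX=\mathcal P_{\mathsf{of}}(\mathbb A^n\times X),\qquad\eta(x)=\{x\},\qquad\mu^{n,k}(A)=\{(vv',x)\mid(v,B)\in A,\ (v',x)\in B\}.$$
Orbit-finite $M_1$-coalgebras are precisely NOFAs with all states accepting, and the $n$-step behaviour of a state is its set of traces of length $n$.

**Theorem 6.1.** *The graded monad $\mathbb M^{\mathsf{tr}}$ is finitary and depth-1, and has a total presentation of depth 1. It has no total presentation of finite width, at any depth. In particular, no graded nominal theory in the sense of [18] induces it.*

The next examples show that the conditions in Theorem 5.4(2) are independent and that the widths form a strict hierarchy.

**Example 6.2.** Each of the following functors $H$ is finitary, so $(H^n)$ has a presentation of depth 1.

1. The functor $HX=\{(a,x)\in\mathbb A\times X\mid a\mathbin\#x\}$ preserves surjections but is not pointwise strong.
2. The functor of finitely supported maps $\binom{\mathbb A}2\to X$ is strong but does not preserve surjections (compare [16, Section 6.2]).
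3. For $HX=\mathbb A^{\#k}\times X$, the least width of a total presentation of $(H^n)$ is $k$.

In the first two cases, guards cannot be avoided.

## 7 Undefinability of Total Presentability

A tagging is an infinite object, and one would like to replace its existence by a preservation property. We show that this is impossible. A *tree* is a nonempty prefix-closed set $R\subseteq\mathbb N^*$.

**Theorem 7.1.** *For every tree $R$ there is a finitary depth-1 graded monad $\mathbb K^R$, whose functors preserve injections and surjections, such that the following hold.*

1. *If $R$ has an infinite branch, then $\mathbb K^R$ has a total presentation of depth 1 and width 1.*
2. *Otherwise, $\mathbb K^R$ has no total presentation.*
3. *$\mathbb K^R$ is a graded submonad of $\mathbb K^{\mathbb N^*}$, which has countable values on orbit-finite sets. Whether a given element belongs to $\mathbb K^R$ depends only on whether finitely many specified words belong to $R$.*

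To state the consequence, we view a graded monad $\mathbb M$ as a many-sorted structure $|\mathbb M|$ in a countable language. Its sorts are the sets $M_nY$, where $Y$ ranges over representatives of the orbit-finite sets. It has a function for each permutation, a constant for each $\eta(y)$, and relations expressing $\mu^{n,k}(M_ne(u))=v$. Here the equivariant map $e\colon Y\to M_kZ$ is given by its values on finitely many orbit representatives.

A finitary graded monad is determined by this structure. The logic $L_{\omega_1\omega}$, which extends first-order logic by countable conjunctions and disjunctions, can express that $M_n$ preserves any given family of surjections, finite limits or finite colimits of orbit-finite sets.

**Corollary 7.2.** *There is no sentence $\varphi$ of $L_{\omega_1\omega}$, even with a prefix of universal second-order quantifiers, such that a finitary depth-1 graded monad $\mathbb M$ has a total presentation iff $|\mathbb M|\models\varphi$. The same holds for presentability in the system of [18], at depth 1 or at unrestricted depth.*

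## 8 Conclusions and Future Work

We have turned the depth-1 theorem of graded nominal algebra into an equivalence and extended it to all depths. With guards, the correspondence between theories and finitary graded monads is as complete as it is over sets. Total operations capture exactly the finitary graded monads whose functors preserve surjections and are pointwise strong, and the trace semantics of NOFAs needs unboundedly many names per operation.

We have considered only finitary operations, so functors such as the full finitely supported powerset are not covered. Another open point is to characterize the graded monads whose axioms can be stated using freshness assumptions alone, in the style of [4, 10].

## References

1. J. Adámek, S. Milius, L. Sousa, T. Wißmann. On finitary functors. *Theory Appl. Categ.* 34, 2019.
2. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *Log. Methods Comput. Sci.* 10(3), 2014.
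3. R. Clouston. Nominal Lawvere theories. *WoLLIC 2011*.
4. R. Clouston, A. Pitts. Nominal equational logic. *Electron. Notes Theor. Comput. Sci.* 172, 2007.
5. U. Dorsch, S. Milius, L. Schröder. Graded monads and graded logics for the linear time – branching time spectrum. *CONCUR 2019*.
6. C. Ford, S. Milius, L. Schröder. Behavioural preorders via graded monads. *LICS 2021*.
7. C. Ford, S. Milius, L. Schröder, H. Beohar, B. König. Graded monads and behavioural equivalence games. *LICS 2022*.
8. F. Frank, S. Milius, H. Urbat. Coalgebraic semantics for nominal automata. *CMCS 2022*.
9. S. Fujii, S. Katsumata, P.-A. Melliès. Towards a formal theory of graded monads. *FoSSaCS 2016*.
10. M. Gabbay, A. Mathijssen. Nominal (universal) algebra: Equational logic with names and binding. *J. Log. Comput.* 19(6), 2009.
11. A. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
12. G. M. Kelly, A. J. Power. Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads. *J. Pure Appl. Algebra* 89, 1993.
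13. S. Kura. Graded algebraic theories. *FoSSaCS 2020*.
14. A. Kurz, D. Petrişan, J. Velebil. Algebraic theories over nominal sets. arXiv:1006.3027, 2010.
15. S. Milius, D. Pattinson, L. Schröder. Generic trace semantics and graded monads. *CALCO 2015*.
16. S. Milius, L. Schröder, T. Wißmann. Regular behaviours with names. *Appl. Categ. Struct.* 24, 2016.
17. A. Pitts. *Nominal Sets: Names and Symmetry in Computer Science*. Cambridge University Press, 2013.
18. H. Schulze, L. Schröder, Ü. Cengiz. Graded semantics of nominal systems. *CONCUR 2026*. Full version: arXiv:2510.24353.

## A Omitted Details and Proofs

### Proof of Theorem 3.4

**Lemma A.1.** *Filtered colimits of $(\Sigma,n)$-algebras and of $(T,n)$-models are computed on carriers. Given a valuation at some stage, two terms that are defined and equal in the colimit are defined and equal at a later stage.*

*Proof.* Form the colimits of the carriers. An admissible tuple in the colimit lies in an orbit-finite equivariant subset, whose inclusion factors through some stage. Hence the tuple has an admissible lift. Any two lifts become equal at a later stage. Thus the operations extend uniquely to the colimit, which is then a colimit of algebras, and every lift of an admissible tuple eventually becomes admissible. The claim on terms follows by induction. A valuation with orbit-finite domain factors through a stage, so the colimit satisfies every axiom that holds at all stages. ∎

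Write $s\approx t$ for derivable equality over $X$.

*The algebra $FX$.* Applying a permutation $\xi$ to an instance of a rule gives another instance. For (ax), replace $\rho$ by $\xi\rho$ and $\sigma$ by $y\mapsto\xi\sigma(\xi^{-1}y)$. Hence $\approx$ is equivariant and $F_mX$ is a nominal set. By (cong), the formula $f([t_1],\dots,[t_p])=[f(t_1,\dots,t_p)]$ defines operations on admissible tuples.

*$FX$ is a model.* Let $\iota\colon Y\to F_lX$ be a valuation, and choose representatives $\sigma(y)$ of $\iota(y)$. Equivariance of $\iota$ gives the premises of (ax). Induction on $t$ shows:
$$\text{if }[\![t]\!]^\iota\text{ is defined, then }t\sigma\approx t\sigma\text{ and }[\![t]\!]^\iota=[t\sigma].\tag{A.1}$$
We show by induction that every subterm $f(t_1,\dots,t_p)$ of an axiom over $Y$ has a value. The $t_i$ have values by the inductive hypothesis. For $1\ne\pi\in G_{f,i}$, the equation $\pi t_i=t_i$ is an axiom, so (A.1) and (ax) give
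$$\pi[\![t_i]\!]^\iota=[\![\pi t_i]\!]^\iota=[(\pi t_i)\sigma]=[t_i\sigma]=[\![t_i]\!]^\iota.$$
The tuple of values is therefore admissible. So both sides of each axiom are defined, and they are equal by (A.1) and (ax).

*Freeness.* Let $A$ be a $(T,n)$-model and $\iota\colon X\to A_0$ a valuation. We show by induction on derivations that if $s\approx t$ at depth at most $n$, then $s$ and $t$ have the same defined value. Premises never have greater depth than conclusions. In (cong), the premises give admissibility and equality of the arguments. In (ax), they show that $\kappa(y)=[\![\sigma(y)]\!]^\iota$ is defined and equivariant, whence
$$[\![(\rho r)\sigma]\!]^\iota=\rho[\![r]\!]^\kappa=\rho[\![s]\!]^\kappa=[\![(\rho s)\sigma]\!]^\iota.$$
The remaining rules are immediate. Thus $[t]\mapsto[\![t]\!]^\iota$ is a homomorphism extending $\iota$. Taking $A=FX$ and using (A.1), we see that every $[t]$ is the value of $t$ under $\eta$. Hence the extension is unique.

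*Finitarity.* The left adjoint $F$ preserves colimits, and taking carriers preserves filtered colimits by Lemma A.1. ∎

### Proof of Proposition 3.5

Replace a pure symbol by a symbol with empty support, and a free or bound symbol $h$ by an orbit $\{h_a\mid a\in\mathbb A\}$. For bound $h$, add the axioms
$$Y\vdash_{d(h)}h_a(\vec y)=h_b((a\ b)\vec y)\qquad(b\ne a,\ b\mathbin\#\vec y),$$
with $Y$ ranging over representatives of the orbit-finite sets. These say precisely that $(a,\vec x)\mapsto h_a(\vec x)$ factors through the quotient $\mathbb A\times A_k^p\to[\mathbb A]A_k^p$.

Conversely, an orbit of symbols of width 1 is isomorphic to $1$ or to $\mathbb A$, and so is a pure or a free symbol. Both translations preserve depth, and they preserve the categories of models together with carriers and shifts. Hence they preserve the induced graded monads. ∎

### Proof of Theorem 4.2

An *interpretation* of $\Sigma$ in $\mathbb M$ equivariantly assigns to each symbol $f$ a natural operation $\hat f$ into $M_{d(f)}$ with the same guards. It makes each $\mathbb MX$ an algebra via (5.1). For $\mathbb M^T$, the interpretation $\hat f(\vec x)=[f(\vec x)]$ gives back the algebra $FX$, by the definition of the multiplication.

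**Lemma A.2.** *Let the signature of $T$ be interpreted in $\mathbb M$.*

1. *The families $(M_me)_m\colon\mathbb MX\to\mathbb MX'$, for equivariant $e\colon X\to X'$, and $(\mu^{m,k}_X)_m\colon\mathbb M(M_kX)\to k\star\mathbb MX$ are homomorphisms.*
2. *Suppose that both sides of every axiom over $Y$ are defined and equal in $\mathbb MY$ under $\eta$. Then all $\mathbb MX$ are models, and the homomorphisms $FX\to\mathbb MX$ extending $\eta$ form a morphism $\phi\colon\mathbb M^T\to\mathbb M$.*

*Proof.* (1) follows from naturality of $\hat f$ and $\mu$ and from the associative law.

(2) For a valuation $\iota\colon Y\to M_kX$, the homomorphism $(\mu^{m,k}_X\cdot M_m\iota)_m$ sends the valuation $\eta$ to $\iota$. Hence $\mathbb MX$ is a model. Naturality of $\phi$ and the law $\phi_{m+k}\cdot\mu^{m,k}=\mu^{m,k}\cdot M_m\phi_k\cdot\phi_m$ each compare two homomorphisms out of a free model that agree on the generators. ∎

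**Lemma A.3.** *If $T$ has depth $d$, then $\mathbb M=\mathbb M^T$ is depth-$d$.*

*Proof.* Let $(q_i)_{1\le i\le d}$ be a $d$-cocone at $(n,X)$, and let $q_0\colon M_0Q\to Q$ be the algebra structure of its vertex. We build a model whose top carrier is $Q$. Put $B_k=M_kX$ for $k<n$ and $B_n=Q$. For $j\le d$ and $j+k\le n$, define $b^{j,k}\colon M_jB_k\to B_{j+k}$ to be $\mu^{j,k}_X$ if $j+k<n$, and $q_j$ if $j+k=n$. Then $b^{0,k}\cdot\eta=\mathrm{id}$ and
$$b^{i+j,k}\cdot\mu^{i,j}_{B_k}=b^{i,j+k}\cdot M_ib^{j,k}\qquad(i+j\le d,\ i+j+k\le n).\tag{A.2}$$
For $i+j+k<n$, this is associativity. For $i+j+k=n$, it is (4.1) if $i\ge1$, homomorphy of $q_j$ if $i=0<j$, and the algebra law of $Q$ if $i=j=0$.

Make $B$ a $(\Sigma,n)$-algebra by $f(\vec x)=b^{d(f),k}(\hat f(\vec x))$ for admissible $\vec x$ in $B_k$. Let $m\le d$ and $m+k\le n$. By (A.2) and naturality of $\hat f$, the family $(b^{j,k})_{j\le m}$ is a homomorphism $\mathbb MB_k\to k\star B$ of $(\Sigma,m)$-algebras. It sends $\eta\cdot\iota$ to $\iota$ for every valuation $\iota\colon Y\to B_k$. Since $\mathbb MB_k$ is a model and every axiom has some depth $m\le d$, the algebra $B$ is a $(T,n)$-model.

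Let $g\colon\mathbb MX\to B$ be the homomorphism extending $\eta\colon X\to B_0$. By freeness at depth $n-1$, we have $g_k=\mathrm{id}$ for $k<n$. For $m\le d$ and $k=n-m$, the homomorphisms $(g_{j+k}\cdot\mu^{j,k}_X)_{j\le m}$ and $(b^{j,k}\cdot M_jg_k)_{j\le m}$ from $\mathbb M(M_kX)$ to $k\star B$ agree on generators. Therefore
$$g_n\cdot\mu^{m,n-m}_X=q_m\cdot M_mg_{n-m}\qquad(0\le m\le d).\tag{A.3}$$
For $m=0$, this says that $g_n$ is an $M_0$-homomorphism. For $m\ge1$, it says that $g_n$ factorizes the cocone.

Conversely, any factorizing $M_0$-homomorphism satisfies (A.3) when combined with identities below depth $n$. By (5.1) and naturality of $\hat f$, this family is a homomorphism $\mathbb MX\to B$ extending $\eta$. It therefore equals $g$. ∎

**Lemma A.4.** *A morphism $\phi$ between depth-$d$ graded monads is invertible if $\phi_0,\dots,\phi_d$ are.*

*Proof.* Let $n>d$, and assume that $\phi_k$ is invertible for all $k<n$. The definition of a $d$-cocone at $(n,X)$ involves only functors of depth less than $n$ and multiplications between them. So $\phi$ identifies the $d$-cocones of the two graded monads. Under this identification, $(\phi_n)_X$ is a morphism between initial cocones, and hence invertible. ∎

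We now prove the theorem. Lemma A.2 yields the canonical morphism $\mathbb M^{T_{\le d}}\to\mathbb M^T$. It is invertible up to depth $d$ by Theorem 3.4, because $(T,d)$-models and $(T_{\le d},d)$-models are the same. Its domain is depth-$d$ by Lemma A.3. Hence its codomain is depth-$d$ if it is invertible, and the converse follows from Lemma A.4. ∎

### Proof of Proposition 5.3

(1) Let $t\in HX$. By finitarity, $t=He(u)$ for some orbit-finite $Y$, equivariant $e\colon Y\to X$ and $u\in HY$. Choose orbit representatives $y_1,\dots,y_p$ of $Y$, and let $G_i$ be the stabilizer of $y_i$. Admissible tuples $\vec z$ in a nominal set $Z$ correspond to equivariant maps $e_{\vec z}\colon Y\to Z$ with $e_{\vec z}(y_i)=z_i$. Put $\tau_Z(\vec z)=He_{\vec z}(u)$. This family is natural and has $t$ as a value. A permutation fixing $\mathsf{supp}(u,\vec y)$ pointwise lies in every $G_i$, and fixes all admissible tuples and all values of $\tau$. So $\tau$ is finitely supported.

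(2) *Only if.* Let $t=\tau_Y(y_1,\dots,y_p)$ with $\tau$ total. To lift $t$ along a surjection onto $Y$, lift each $y_i$. A tagging of $t$ is given by
$$s_X(x)=\tau_{X\times Y}((x,y_1),\dots,(x,y_p)).$$

*If.* Since $H$ is finitary and preserves surjections, every element of $HX$ has the form $He(u)$ with $u\in HY$ and
$$Y=\mathbb A^{\#k_1}+\dots+\mathbb A^{\#k_p}.$$
By naturality, it suffices to show that $u$ is a value of a total natural operation.

For $\vec a,\vec b\in\mathbb A^{\#k}$, define $\pi_0=1$ and $\pi_j=(\pi_{j-1}(a_j)\ b_j)\,\pi_{j-1}$, and put $\pi_{\vec a,\vec b}=\pi_k$. By induction, $\pi_j(a_l)=b_l$ for $l\le j$. The construction commutes with renaming, so
$$\pi_{\vec a,\vec b}\cdot\vec a=\vec b,\qquad\pi_{\rho\vec a,\rho\vec b}=\rho\,\pi_{\vec a,\vec b}\,\rho^{-1}.\tag{A.4}$$
Let $P=\mathbb A^{\#k_1}\times\dots\times\mathbb A^{\#k_p}$, and define
$$v_Z\colon(P\times Z^p)\times Y\to Z,\qquad v_Z\big((\vec a_1,\dots,\vec a_p,\vec z),(i,\vec b)\big)=\pi_{\vec a_i,\vec b}\cdot z_i.$$
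These maps are natural in $Z$, and equivariant by (A.4). Fix $\alpha\in P$ and a tagging $s$ of $u$, supported by $S$. Then
$$\tau_Z(\vec z)=Hv_Z\big(s_{P\times Z^p}(\alpha,\vec z)\big)$$
is a total natural operation supported by $S\cup\mathsf{supp}(\alpha)$.

Let $j\colon P\to P\times Y^p$ be the equivariant map that appends $(1,\vec a_1),\dots,(p,\vec a_p)$ to $(\vec a_1,\dots,\vec a_p)$. By (A.4), we have $v_Y\cdot(j\times\mathrm{id}_Y)=\mathsf{pr}_2$. Writing $j(\alpha)=(\alpha,\vec y)$ and using naturality of $s$, we obtain
$$\tau_Y(\vec y)=Hv_Y\big(H(j\times\mathrm{id}_Y)(s_P(\alpha))\big)=H\mathsf{pr}_2(s_P(\alpha))=u.\qquad∎$$

### Proof of Theorem 5.4 and Corollary 5.5

*Necessity.* The conditions in (1) follow from Theorems 3.4 and 4.2. Let $T$ be total. Replacing the variable occurrences in a term $t$ by argument places gives a total natural operation with value $[t]$, supported by the names in the symbols of $t$. So Proposition 5.3(2) yields the conditions in (2). The operations $\hat f$ generate all $M^T_n$, and $\mathsf{supp}(\hat f)\subseteq\mathsf{supp}(f)$. This gives the condition in (3).

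*Sufficiency.* Take as symbols of depth $i\le d$ the following natural operations into $M_i$: all of them in case (1), the total ones in case (2), and the total ones supported by at most $w$ names in case (3). They generate $M_0,\dots,M_d$, by Proposition 5.3 or by assumption.

Take as axioms all equations $Y\vdash_m r=s$ with $m\le d$ whose sides are defined and equal in $\mathbb MY$ under $\eta$. Here $Y$ ranges over representatives of the orbit-finite sets. These axioms assert their own guards, since the arguments of a defined term are admissible. We obtain a theory $T$ of depth $d$ and, by Lemma A.2, a morphism $\phi\colon\mathbb M^T\to\mathbb M$.

Let $m\le d$. The component $\phi_m$ is surjective because the symbols generate $M_m$. Suppose that $\phi_m[r]=\phi_m[s]$, so that $r$ and $s$ are defined and equal in $\mathbb MX$. The set $X$ is the directed union of its orbit-finite equivariant subsets $Y$. Since $M_0,\dots,M_d$ are finitary, the $(\Sigma,d)$-algebra $\mathbb MX$ is the filtered colimit of the $\mathbb MY$. By Lemma A.1, $r$ and $s$ are defined and equal in some $\mathbb MY$. Thus $Y\vdash_m r=s$ is an axiom, up to isomorphism of $Y$, and so $[r]=[s]$.

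Hence $\phi_0,\dots,\phi_d$ are invertible. By Lemmas A.3 and A.4, so is $\phi$. For unrestricted depth, use symbols and axioms of all depths; the preceding paragraph then shows directly that every $\phi_m$ is invertible. The corollary is the case $d=1$, since strong functors are pointwise strong. ∎

### Proof of Theorem 6.1

*Existence of a total presentation.* The functors $M_n$ preserve injections and are finitary by the criterion in Section 2. They are strong via $\mathsf{st}(x,A)=\{(v,(x,y))\mid(v,y)\in A\}$. Given a surjection $e\colon X\to Y$ and $B\in\mathcal P_{\mathsf{of}}Y$, choose an orbit-finite equivariant $X'\subseteq X$ with $B\subseteq e[X']$. Then $X'\cap e^{-1}[B]$ lies in $\mathcal P_{\mathsf{of}}X$ and has image $B$. So all $M_n$ preserve surjections.

Define $s\colon M_{n+1}X\to M_1M_nX$ and $t\colon M_1M_nX\to M_1M_0M_nX$ by taking direct images under
$$(av,x)\mapsto(a,\{(v,x)\})\qquad\text{and}\qquad(a,B)\mapsto(a,\{\{z\}\mid z\in B\}),$$
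respectively. Both are $M_0$-homomorphisms, and
$$\mu^{1,n}\cdot s=\mathrm{id},\qquad M_1\mu^{0,n}\cdot t=\mathrm{id},\qquad\mu^{1,0}\cdot t=s\cdot\mu^{1,n}.$$
Thus the depth-1 diagram is a split coequalizer, and Corollary 5.5 applies.

*No finite width suffices.* Fix $w$. The set $M_0\mathbb A$ consists of all finite and cofinite sets of names. Let $\mathcal B\subsetneq M_0\mathbb A$ consist of those that are finite or omit at most $w+1$ names. It contains the singletons and is closed under finite unions. By Theorem 5.4(3), it suffices to show that $\mathcal B$ is closed under every total natural operation $\tau$ into $M_0$ supported by a set $S$ with $|S|\le w$.

Define unary natural operations $\tau^i_X(x)=X\cap\tau_{X+1}(*,\dots,x,\dots,*)$, with $x$ in position $i$. They are supported by $S$. Consider $\tau(\mathsf{in}_1x_1,\dots,\mathsf{in}_px_p)\subseteq X+\dots+X$. Naturality along the map to $X+1$ that collapses all summands except the $i$-th shows that its $i$-th part is $\tau^i(x_i)$. Naturality along the codiagonal then gives $\tau(\vec x)=\bigcup_i\tau^i(x_i)$. We may therefore assume that $\tau$ is unary, and must show that $\bigcup\tau(A)\in\mathcal B$ for $A\in\mathcal B$.

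If $A$ is cofinite, then $\tau(A)$ is a subset of the orbit of $A$, by naturality along the inclusion of that orbit. So $\bigcup\tau(A)$ is empty or contains a renamed copy of $A$, and lies in $\mathcal B$.

If $A=\{c_1,\dots,c_m\}$, use naturality along the map $\mathbb A^m\to M_0\mathbb A$ that takes a tuple to its set of entries, and along the projections. This gives
$$\textstyle\bigcup\tau(A)=\bigcup_j\mathsf{pr}_j\big[\tau_{\mathbb A^m}(c_1,\dots,c_m)\big]=\bigcup_j\tau_{\mathbb A}(c_j).$$
Each $\tau_{\mathbb A}(c_j)$ is supported by $S\cup\{c_j\}$, so it is finite or omits at most $w+1$ names. Hence the union lies in $\mathcal B$. ∎

### Details for Example 6.2

All three functors preserve injections and are finitary by the criterion in Section 2. For (2), note that a finitely supported map with orbit-finite domain has values in only finitely many orbits.

(1) If $e(x)=y$ and $a\mathbin\#y$, choose $b$ fresh for $a$ and $x$. Then $(a,(a\ b)x)$ lifts $(a,y)$, so $H$ preserves surjections.

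A tagging of $(a,*)\in H1$ would give natural maps $\theta_X\colon X\to X$, supported by a finite set $S$, with $a\mathbin\#\theta_X(x)$ for all $x$. By naturality, $\theta_{\mathbb A^{\#2}}(b,c)=(\theta_{\mathbb A}(b),\theta_{\mathbb A}(c))$, so $\theta_{\mathbb A}$ is injective. A map $\mathbb A\to\mathbb A$ supported by $S$ is constant or the identity outside $S$. Hence $\theta_{\mathbb A}$ is the identity outside $S$ and permutes $S$. But its image omits $a$, a contradiction.

(2) The strength sends $(x,g)$ to $\ell\mapsto(x,g(\ell))$. A lift of the identity of $\binom{\mathbb A}2$ along $\mathbb A^{\#2}\to\binom{\mathbb A}2$ would be a finitely supported section. For distinct $a,b$ outside its support, its value at $\{a,b\}$ would be fixed by $(a\ b)$, which is impossible.

(3) An orbit $\mathbb A^{\#k}$ of unary symbols of depth 1, with no axioms, gives a presentation. In any total presentation, consider a shortest term $f(\vec t)$ of depth 1 over $1$. All its arguments have depth 0, and $M_01=1$, so its value is supported by $\mathsf{supp}(f)$. Since $M_11=\mathbb A^{\#k}$, we get $|\mathsf{supp}(f)|\ge k$. ∎

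### Proof of Theorem 7.1

We attach to each element $x$ a word of length $|\mathsf{supp}(x)|$ that follows a path in $R$. The path may be restarted at position $i$, at the cost of $i$ distinct names. A tagging will produce an infinite word with only finitely many names, and hence an infinite branch. An auxiliary store lets operations supply names one at a time.

*Construction.* A *store* is a finite partial map $r$ from the positive integers to $\mathbb A^*$. For $n\le\omega$, let $W_n$ be the nominal set of pairs $(r,v)$, where $r$ is a store and $v=v_1v_2\dots$ is a word of length $n$ such that:

- $v_i=\Box$ if $i\in\operatorname{dom}r$, and $v_i\in\mathbb N\cup\mathbb A^{\#i}$ otherwise;
- only finitely many letters lie outside $\mathbb N$;
- every finite prefix of a maximal block of consecutive letters from $\mathbb N$ belongs to $R$.

For $m\le n$, the *truncation* $z\mapsto z|_m$ from $W_n$ to $W_m$ keeps the store and shortens the word. It is surjective for finite $n$, since a word can always be extended by $\Box$ or by a tuple. If $R$ has no infinite branch, then $W_\omega$ is empty. Otherwise, all maps $W_\omega\to W_m$ are surjective: extend a word by at least one letter outside $\mathbb N$, continue with such letters beyond $\operatorname{dom}r$, and then append a branch.

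Define a functor $H$ by
$$HX=\{(x,z)\mid x\in X,\ z\in W_{|\mathsf{supp}(x)|}\},\qquad He(x,z)=\big(e(x),z|_{|\mathsf{supp}(e(x))|}\big).$$
It preserves injections, since these preserve supports, and it is finitary by the criterion in Section 2. It preserves surjections because finite truncations are surjective.

Let $D$ be the nominal set of *instructions* $\mathsf{put}_i(a)$ and $\mathsf{move}_i$, for $i\ge1$ and $a\in\mathbb A$. They act on $(r,v)\in W_n$ as follows.

- If $r(i)$ is defined, then $\mathsf{put}_i(a)$ appends $a$ to it.
- If $r(i)\in\mathbb A^{\#i}$, then $\mathsf{move}_i$ deletes this entry from the store and, if $i\le n$, writes it into position $i$ of $v$.

In all other cases the instructions do nothing. The resulting action of the free monoid $D^*$ is equivariant and commutes with truncation. It therefore gives a natural action of $D^*$ on $H$, through the second component.

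Put $K_0X=D^*\times X$ and $K_n=H^nK_0$, with unit $x\mapsto(\epsilon,x)$. Let $\mu^{0,0}$ be concatenation, let $\mu^{0,k}$ for $k\ge1$ be the action on the outermost $H$, and put $\mu^{n,k}=H^n\mu^{0,k}$. The unit laws are immediate. Associativity reduces to the case $n=0$, where it is the action law if $k=0$ and naturality of the action if $k\ge1$. This defines $\mathbb K^R$. Its functors are finitary and preserve injections and surjections.

For $A=K_nX$, the depth-1 diagram is the image under $H$ of the canonical diagram $K_0K_0A\rightrightarrows K_0A\to A$, which is a split coequalizer in $\mathbf{Nom}$. As $H$ sends every equivariant map to a $K_0$-homomorphism, the image is a split coequalizer of $K_0$-algebras. So $\mathbb K^R$ is depth-1.

*Claim (1).* The operations $x\mapsto(\delta,x)$ for $\delta\in D$ are total, natural, and supported by at most one name. They generate $K_0$. For every $z\in W_\omega$ that contains no names,
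$$x\longmapsto\big((\epsilon,x),z|_{|\mathsf{supp}(x)|}\big)$$
is a total natural operation into $K_1$ with empty support. Via (5.1), it sends $u\in K_0X$ to $(u,z|_{|\mathsf{supp}(u)|})$.

Now let $(u,z')\in K_1X$, and extend $z'$ to $z''\in W_\omega$. Form $z$ from $z''$ by replacing all tuple letters with $\Box$, adding their positions to the store, and setting all entries of the store to $\epsilon$. Then $z$ contains no names, and finitely many instructions transform $z$ into $z''$. Hence the above operations generate $(u,z')$, and Theorem 5.4(3) applies.

*Claim (2).* Suppose that $\mathbb K^R$ has a total presentation. By Theorem 5.4(2), an element $((\epsilon,*),z_0)\in K_11$ has a tagging $s$, supported by a finite set $S$. Identifying $X\times1$ with $X$, we can write $s_X(x)=((\epsilon,x'),z(x))$.

Choose distinct names $a_1,a_2,\dots$ outside $S$. Taking $X=\mathbb A^{\#n}$, put $z_n=z(a_1,\dots,a_n)$. Every element of $\mathbb A^{\#n}$ has a least support of size $n$, so $z_n\in W_n$. Naturality along the projection $\mathbb A^{\#(n+1)}\to\mathbb A^{\#n}$ gives $z_{n+1}|_n=z_n$. Naturality along $\mathbb A^{\#n}\to\binom{\mathbb A}n$ gives $z_n=z(\{a_1,\dots,a_n\})$.

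Thus $z_n$ is fixed by every transposition in $\mathsf{Fix}(S)$ that preserves the set $\{a_1,\dots,a_n\}$. For $n\ge2$, every name outside $S$ is moved by such a transposition. A permutation that fixes $z_n$ fixes each name occurring in it, so all these names lie in $S$. Consequently, tuple letters occur only at positions $i\le|S|$. The $z_n$ therefore determine an element of $W_\omega$, and $R$ has an infinite branch.

*Claim (3).* The sets $W_n$ for finite $n$ are countable, and neither truncation nor the action depends on $R$. An element of $K^{\mathbb N^*}_nY$ belongs to $K^R_nY$ iff its finitely many maximal blocks of numbers belong to $R$. ∎

### Proof of Corollary 7.2

Regard trees as points of the Cantor space $2^{\mathbb N^*}$. By Theorem 7.1(3), each $|\mathbb K^R|$ is a substructure of the countable structure $|\mathbb K^{\mathbb N^*}|$, and membership of a given element is a clopen condition on $R$.

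By induction on formulas, satisfaction in $|\mathbb K^R|$ of an $L_{\omega_1\omega}$-formula with fixed element parameters is a Borel condition on $R$ and on the values of the relation variables. Indeed, first-order quantifiers and infinitary connectives give countable unions and intersections. After universal quantification over the relation variables, the set $\{R\mid|\mathbb K^R|\models\varphi\}$ is therefore coanalytic.

If $\varphi$ defined one of the stated notions of presentability, then by Theorem 7.1 and Proposition 3.5 this would be the set of trees with an infinite branch. That set is complete analytic [11, Theorem 27.1], and hence not coanalytic. ∎
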